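# A short proof that graded 3-Calabi–Yau algebras come from a superpotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocklandt proved that a graded quiver algebra which is Calabi–Yau of dimension 3 is defined by a homogeneous superpotential. We give a short proof using only Yoneda extensions and the axioms of a triangulated category. The superpotential is given by a closed formula. Its cyclic invariance comes from one diagram of uniserial modules and the symmetry of the Serre trace. We also show that a supplementary clause of the original statement, on the number of arrows at a vertex, is false, and we prove a corrected version.

## 1. Introduction

### The theorem

Let $k$ be a field of characteristic zero and $Q$ a finite connected quiver. Let $T=kQ$ be the path algebra, graded by length, and let $J$ be the ideal generated by the arrows. A path is written $a_1\cdots a_n$ with $t(a_i)=h(a_{i+1})$, where $t$ and $h$ denote tail and head. The trivial path at a vertex $v$ is $e_v$.

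A *superpotential* is an element $W\in T/[T,T]$. Replacing each cycle in $W$ by the sum of its rotations gives an element ${\circlearrowright}W\in T$. The derivative $\partial_aW$ is obtained from ${\circlearrowright}W$ by keeping the paths whose leftmost arrow is $a$ and deleting that arrow.

Let $I\subseteq J^2$ be a finitely generated homogeneous ideal and put $A=T/I$. Let $\operatorname{Rep}A$ be the category of finite-dimensional left $A$-modules and put $\mathcal D=D^b(\operatorname{Rep}A)$. As in [B, Definition 2.1], $A$ is *Calabi–Yau of dimension 3* if there are isomorphisms
$$\nu:\operatorname{Hom}_{\mathcal D}(X,Y)\xrightarrow{\ \sim\ }\operatorname{Hom}_{\mathcal D}(Y,X[3])^* \tag{CY}$$
natural in $X$ and $Y$.

**Theorem.** *Suppose that $A$ is Calabi–Yau of dimension 3. Then:*

1. *There is a homogeneous superpotential $W$ with $I=(\partial_aW: a\in Q_1)$. The $\partial_aW$ are linearly independent.*
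2. *Every arrow occurs in a cycle of ${\circlearrowright}W$.*
3. *Every vertex is the head of an arrow and the tail of an arrow. For each arrow $a$, at least two arrows leave $t(a)$ or at least two arrows enter $h(a)$.*

For $k=\mathbb C$, parts 1 and 2 are those of Bocklandt's theorem [B, Theorem 3.1], under the same hypotheses. The third clause in the arXiv text of [B] says that every vertex is the source of two arrows and the target of two arrows. **That clause is false.** Section 4 gives a counterexample, and part 3 is the corrected statement.

### Previous proofs

Bocklandt's proof builds on ideas of Van den Bergh [V1] and is the most elementary one I know. It has four main stages.

- An auxiliary quotient algebra shows that the third differential in the minimal resolution of each simple module is linear.
- An induction starting from a relation of least degree shows that all relations have the same degree. It also produces a matrix $(g_{ab})$ comparing two bases of relations.
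- Two Yoneda products are computed in coordinates, by pushouts and pullbacks along the resolutions.
- The sign rule for graded Serre functors, proved in an appendix by Van den Bergh, shows that $(g_{ab})$ is diagonal and can be scaled away.

Later approaches reach other settings, using more machinery or different hypotheses.

- Segal [S, Theorem 3.3] reconstructs the algebra from the $A_\infty$-structure on its Ext algebra, which he assumes to be cyclic.
- Van den Bergh [V2] treats complete Calabi–Yau algebras, using cyclic homology and the bar–cobar formalism.
- Bocklandt, Schedler and Wemyss [BSW, §6] use $N$-Koszulity and self-dual bimodule resolutions.
- Reyes and Rogalski [RR, Proposition 8.2] obtain a weaker kind of presentation for more general gradings.

### What is new

To each arrow $a$, and to each path $p$ whose length is the degree of the relations, we attach explicit extensions $\xi_a$ and $\eta_p$ made of uniserial modules. With $\tau$ the Serre trace, the superpotential is
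$$W=\frac1d\sum_{\text{cycles }a_1\cdots a_d}\tau(\xi_{a_1}\,\eta_{a_2\cdots a_d})\;a_1\cdots a_d .$$
The key identity is
$$\xi_{a_1}\,\eta_{a_2\cdots a_d}=\eta_{a_1\cdots a_{d-1}}\,\xi_{a_d}.$$
It holds because an inclusion and a projection map one extension to the other.

As a result, the proof never uses the third term of a resolution, the relations among the relations, or the matrix $(g_{ab})$. It needs no bimodule resolution, Koszulity, $A_\infty$-structure or cyclic homology. One application of axiom TR3 replaces the appendix on signs, and no compatibility of $\nu$ with the shift is assumed. No result of [B] is used.

Several ingredients have antecedents. Deducing cyclicity from the symmetry of the trace is Bocklandt's idea. Step 1 below adapts a computation from Van den Bergh's proof, in the appendix of [B], of the Bondal–Kapranov theorem that Serre functors are exact. Up to sign, $\eta_p$ is a Massey product. So the key identity is a concrete form of a classical Massey product identity [M], and the formula for $W$ is an elementary form of the $A_\infty$ formula in [S]. We do not use these interpretations.

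## 2. Ext in degrees one and two

Let $S=T/J=\bigoplus_vS_v$ be the sum of the vertex simples, and put $E^n=\operatorname{Hom}_{\mathcal D}(S,S[n])$. We use Yoneda's description of these groups [Ve, Ch. III, §3]. Their elements are classes of $n$-extensions in $\operatorname{Rep}A$, and composition is splicing. Two extensions have the same class if there is a morphism between them that is the identity at both ends.

Since $I\subseteq J^2$, we have $E^1=(J/J^2)^*$. Let $(\xi_a)_{a\in Q_1}$ be the basis dual to the arrows. Thus $\xi_a$ is the two-dimensional extension of $S_{t(a)}$ by $S_{h(a)}$ in which $a$ acts by $1$ and the other arrows act by $0$.

Let $R=I/(IJ+JI)$ be the space of minimal relations. It is graded and finite-dimensional. Consider the exact sequence of $A$-modules
$$0\to I/IJ\to J/IJ\to A\to S\to0. \tag{1}$$
Its two middle terms are projective, because $J/IJ\cong\bigoplus_aAe_{h(a)}$. So $\mathrm{id}_S$ lifts to a map from (1) to any extension representing a class $\eta\in E^2$. The leftmost component is a homomorphism $I/IJ\to S$. Composing it with the sum of coordinates $S\to k$ gives a functional $\langle\eta,-\rangle$ on $R$.

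**Lemma.** *This defines an isomorphism $E^2\cong R^*$.*

For Ext in the category of all modules this is classical (see [Bo]). We include the proof because our extensions are finite-dimensional.

*Proof.* Since $I\subseteq J^2$, every homomorphism $J/IJ\to S$ kills $I/IJ$. So (1) gives
$$\operatorname{Ext}^2_{\operatorname{Mod}A}(S,S)=\operatorname{Hom}_A(I/IJ,S)=R^*.$$
It remains to see that the natural map from $E^2$ to this group is bijective.

For surjectivity, divide each term of (1) by its part of degree $\ge N$, where $N$ exceeds all degrees occurring in $R$. This gives an exact sequence in $\operatorname{Rep}A$. Any homomorphism $I/IJ\to S$ factors through its left term, and pushing out gives a preimage.

For injectivity, write a class in $E^2$ as the splice of a class $\alpha\in\operatorname{Ext}^1(K,S)$ with a sequence $0\to K\to X\to S\to0$ in $\operatorname{Rep}A$. In either category, the splice vanishes exactly when $\alpha$ comes from $\operatorname{Ext}^1(X,S)$. These $\operatorname{Ext}^1$ groups are the same in both categories. ∎

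## 3. Proof of parts 1 and 2

Put $\operatorname{Tr}_X=\nu(\mathrm{id}_X)$ and $\tau=\operatorname{Tr}_S:E^3\to k$. For $f:X\to Y$ and $g:Y\to X[3]$, naturality gives
$$\operatorname{Tr}_X(g\circ f)=\nu(f)(g)=\operatorname{Tr}_Y(f[3]\circ g). \tag{2}$$
The following are immediate from (CY).

- The pairing $E^2\times E^1\to k$, $(\eta,\xi)\mapsto\tau(\eta\xi)$, is perfect.
- $E^3=\bigoplus_vL_v$, where each $L_v=\operatorname{Hom}_{\mathcal D}(S_v,S_v[3])$ is one-dimensional.
- $E^4=0$.

### Step 1. The trace is symmetric

We claim that
$$\tau(\xi\eta)=\tau(\eta\xi)\qquad(\xi\in E^1,\ \eta\in E^2). \tag{3}$$
Choose a distinguished triangle $S\xrightarrow{\iota}M\xrightarrow{\pi}S\xrightarrow{\xi}S[1]$. Since $E^4=0$, the map $\xi\eta:S\to S[3]$ factors as $g\circ\iota$. Axiom TR3 then provides $g'$ making this diagram commute:
$$\begin{array}{ccccccc}
S&\xrightarrow{\ \iota\ }&M&\xrightarrow{\ \pi\ }&S&\xrightarrow{\ \xi\ }&S[1]\\
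\downarrow{\scriptstyle\eta}&&\downarrow{\scriptstyle g}&&\downarrow{\scriptstyle g'}&&\downarrow{\scriptstyle\eta[1]}\\
S[2]&\xrightarrow{\xi[2]}&S[3]&\xrightarrow{\iota[3]}&M[3]&\xrightarrow{\pi[3]}&S[3].
\end{array}$$
The bottom row is distinguished, since it arises from the top row by rotating twice, changing two signs and shifting by $[2]$. By (2),
$$\tau(\xi\eta)=\operatorname{Tr}_S(g\iota)=\operatorname{Tr}_M(\iota[3]\,g)=\operatorname{Tr}_M(g'\pi)=\operatorname{Tr}_S(\pi[3]\,g')=\tau(\eta\xi).$$

### Step 2. The relations have a single degree

Let $\sigma$ be the automorphism of $T$ that multiplies each arrow by $2$. It preserves $I$. Twisting modules by $\sigma$ is an exact automorphism of $\operatorname{Rep}A$ fixing each $S_v$, so $\sigma$ acts on the algebra $\bigoplus_n E^n$. The descriptions in Section 2 give
$$\sigma\xi=2\xi,\qquad\langle\sigma\eta,r\rangle=\langle\eta,\sigma r\rangle\qquad(\xi\in E^1,\ \eta\in E^2,\ r\in R).$$

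On the line $L_v$, $\sigma$ acts by some scalar $\lambda_v$. Given an arrow $a$, choose $\eta$ with $\tau(\xi_a\eta)=\tau(\eta\xi_a)=1$. Since $\xi_a\eta\in L_{h(a)}$ and $\eta\xi_a\in L_{t(a)}$, equation (3) gives
$$\lambda_{h(a)}=\tau(\sigma\xi_a\cdot\sigma\eta)=\tau(\sigma\eta\cdot\sigma\xi_a)=\lambda_{t(a)}.$$
As $Q$ is connected, $\sigma$ acts on $E^3$ by one scalar $\lambda$. By the perfect pairing it acts on $E^2$, and hence on $R$, by $\lambda/2$. But it acts on $R_n$ by $2^n$. So $R$ is concentrated in one degree.

Moreover $R\neq0$. Indeed, $E^3\ne0$ forces $Q$ to have an arrow, and $\dim R=\dim E^1$. Let $m\ge2$ be the degree of $R$. Then $I$ is generated by $I_m$, and $R=I_m$. Put $d=m+1$.

### Step 3. The key diagram

To a path $a_1\cdots a_n$ attach the uniserial $T$-module
$$u_0\xleftarrow{\ a_1\ }u_1\xleftarrow{\ a_2\ }\cdots\xleftarrow{\ a_n\ }u_n .$$
The $u_l$ form a basis, with $u_0$ at the vertex $h(a_1)$ and $u_l$ at $t(a_l)$ for $l\geq1$. All actions of arrows that are not drawn are zero.

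Let $U_{i,j}$ be the subquotient with basis $u_i,\dots,u_j$. If $j-i<m$, it is killed by $J^m\supseteq I$, so it is an $A$-module. For $i\le i'$ and $j\le j'$ there is a canonical map $U_{i,j}\to U_{i',j'}$, sending $u_l$ to $u_l$ if $l\ge i'$ and to $0$ otherwise. A composite of canonical maps is canonical, so every diagram of such maps commutes.

For a path $p$ of length $m$, let $\eta_p\in E^2$ be the class of
$$0\to U_{0,0}\to U_{0,m-1}\to U_{1,m}\to U_{m,m}\to0,$$
an extension of $S_{t(p)}$ by $S_{h(p)}$. The rule $x\mapsto xu_m$ maps the sequence (1) to this one, term by term. Hence
$$\langle\eta_p,r\rangle=\text{the coefficient of }p\text{ in }r\qquad(r\in I_m). \tag{4}$$

For a path $a_1\cdots a_d$, consider the diagram of $A$-modules and canonical maps
$$\begin{array}{ccccccccccccc}
0&\to&U_{0,0}&\to&U_{0,1}&\to&U_{1,m}&\to&U_{2,d}&\to&U_{d,d}&\to&0\\
&&\|&&\downarrow&&\|&&\downarrow&&\|\\
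0&\to&U_{0,0}&\to&U_{0,m-1}&\to&U_{1,m}&\to&U_{m,d}&\to&U_{d,d}&\to&0.
\end{array}$$
The top row is the splice of $\xi_{a_1}$ and $\eta_{a_2\cdots a_d}$ along $U_{1,1}$. The bottom row is the splice of $\eta_{a_1\cdots a_m}$ and $\xi_{a_d}$ along $U_{m,m}$. Therefore
$$\xi_{a_1}\,\eta_{a_2\cdots a_d}=\eta_{a_1\cdots a_{d-1}}\,\xi_{a_d}. \tag{5}$$

### Step 4. The superpotential

Define $r_a\in I_m$ by requiring $\langle\eta,r_a\rangle=\tau(\xi_a\eta)$ for all $\eta\in E^2$. Both pairings are perfect, so the $r_a$ form a basis of $I_m$ and generate $I$.

By (4), the coefficient of $p$ in $r_a$ is $\tau(\xi_a\eta_p)$. Since $E^3=\bigoplus_v L_v$, this vanishes unless $ap$ is a cycle. Thus
$$w:=\sum_a a\,r_a=\sum_{\text{cycles }a_1\cdots a_d}\tau(\xi_{a_1}\eta_{a_2\cdots a_d})\;a_1\cdots a_d .$$
By (5) and (3),
$$\tau(\xi_{a_1}\eta_{a_2\cdots a_d})=\tau(\eta_{a_1\cdots a_{d-1}}\xi_{a_d})=\tau(\xi_{a_d}\eta_{a_1\cdots a_{d-1}}).$$
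So $w$ is invariant under rotation. Let $W$ be the class of $w/d$ in $T/[T,T]$. Then ${\circlearrowright}W=w$ and $\partial_aW=r_a$. This proves part 1. Part 2 follows because each $r_a$ is nonzero. ∎

**Remark.** The same argument proves parts 1 and 2 if (CY) is assumed instead on the thick subcategory of $D(\operatorname{Mod}A)$ generated by $S$. Only the first paragraph of the proof of the Lemma is then needed.

## 4. The number of arrows at a vertex

### Proof of part 3

The quiver is connected and has an arrow, and by part 2 every arrow lies on a cycle. So every vertex is both a head and a tail.

Suppose that $a$ is the only arrow leaving $v=t(a)$ and also the only arrow entering $h(a)$. Choose an arrow $b$ with $t(b)=h(a)$. Every path in $r_b$ has head $h(a)$, so $r_b=ax$ for some nonzero $x\in e_vT_{m-1}$. In $A$ we have $ax=0$, and no other arrow leaves $v$, so $Jx=0$. Thus $x$ defines a homomorphism $S_v\to A$. The composite
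$$f:S_v\to A\to Y:=T/J^m$$
is a nonzero morphism in $\operatorname{Rep}A$.

Represent any $g:Y\to S_v[3]$ by a 3-extension, and let $\pi:X\to Y$ be its final surjection. Then $g\circ\pi=0$. Since $A$ is projective, $f$ factors through $\pi$, so $g\circ f=0$. By (2) we get $\nu(f)=0$, a contradiction. ∎

### A counterexample to the original third clause

Let $G=A_4\subset SO(3)\subset SL_3(\mathbb C)$ be the rotation group of a tetrahedron, acting on $V=\mathbb C^3$. Its irreducible representations are $V$ and three characters $\chi_0,\chi_1,\chi_2$. They satisfy
$$V\otimes\chi_i\cong V,\qquad V\otimes V\cong\chi_0\oplus\chi_1\oplus\chi_2\oplus V^{\oplus2}.$$
So the McKay quiver $Q$ has two loops at $V$, and one arrow in each direction between $V$ and each $\chi_i$. It is connected, and **each $\chi_i$ is the source of exactly one arrow and the target of exactly one arrow.** This quiver is well known; see for example [GLNW, §3.3].

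We check that it carries an algebra satisfying (CY) exactly as defined above. We use three published results, none of which was used in the proof of the Theorem.

- For finite $G\subset SL_3(\mathbb C)$, the algebra $B=\mathbb C[V]\rtimes G$ is Morita equivalent to a quadratic algebra $A=\mathbb CQ/I$ on the McKay quiver, and $A$ is 3-Calabi–Yau in Ginzburg's bimodule sense [G, Theorem 4.4.6].
- For a bimodule 3-Calabi–Yau algebra, natural isomorphisms as in (CY) exist in $D(\operatorname{Mod}A)$ for complexes with finite-dimensional total cohomology [K, Lemma 4.1].
- Let $\mathcal C'$ be a Serre subcategory of an abelian category $\mathcal C$. Suppose that for every inclusion $N\subseteq M$ with $N\in\mathcal C'$, some map from $M$ to an object of $\mathcal C'$ is injective on $N$. Then $D^b(\mathcal C')\to D^b(\mathcal C)$ is fully faithful [KS, Proposition 1.7.11].

By the first two results, it suffices to show that $D^b(\operatorname{Rep}B)\to D(\operatorname{Mod}B)$ is fully faithful. The algebra $B$ is finite over the noetherian central subring $Z=\mathbb C[V]^G$. In particular it is noetherian, so we may replace the target by the bounded derived category of finitely generated modules.

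Let $N\subseteq M$ with $N$ finite-dimensional and $M$ finitely generated. The ideal $\mathfrak a=\operatorname{Ann}_ZN$ has finite codimension in $Z$. By the Artin–Rees lemma, $N\cap\mathfrak a^nM=0$ for large $n$. So $N$ embeds in the finite-dimensional $B$-module $M/\mathfrak a^nM$, and the third result applies. Hence $A$ satisfies (CY) and violates the original clause.

The argument for that clause in [B] shows that right multiplication by $a$ has a nonzero kernel when $a$ is the only arrow leaving $t(a)$. This contradicts exactness of the resolution only if $a$ is also the only arrow entering $h(a)$, which is the case excluded by part 3.
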